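\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}[theorem]{Open Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ac}{\mathcal{A}}
\newcommand{\wa}{\widetilde{W}}
\newcommand{\Som}{\mathcal{S}_\Phi}
\newcommand{\core}{\mathsf{core}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\BB}{\overline{B}}

\title{Strange Expectations, One Root at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
M.~Thiel and N.~Williams defined simultaneous cores for affine Weyl groups. In a simply-laced type of rank $n$ and Coxeter number $h$, and for $b$ coprime to $h$, they showed that the size of such a core has maximum, mean and variance
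\[\frac{n(b^2-1)(h+1)}{24},\quad \frac{n(b-1)(h+b+1)}{24},\quad \frac{nhb(b-1)(h+b)(h+b+1)}{1440}.\]
Their proofs go type by type, partly by computer. We give one short argument for all the types, with no computer and no enumeration of lattice points. It consists of writing size as a sum over the positive roots and applying Burnside's lemma.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation: Simultaneous Cores}

A partition is an \emph{$(a,b)$-core} if none of its hook lengths is a multiple of $a$ or of $b$. Its \emph{size} is its number of boxes. For coprime $a$ and $b$, J.~Anderson found that there are $\frac{1}{a+b}\binom{a+b}{b}$ such partitions~\cite{And}. J.~Olsson and D.~Stanton showed that the largest is unique and has size $(a^2-1)(b^2-1)/24$~\cite{OS}. The mean size is $(a-1)(b-1)(a+b+1)/24$, as D.~Armstrong conjectured~\cite{AHJ} and P.~Johnson proved by Ehrhart theory~\cite{Joh}. The variance was determined by M.~Thiel and N.~Williams~\cite{TW}. Other approaches to these moments are due to V.~Wang~\cite{Wan}, to S.~Ekhad and D.~Zeilberger~\cite{EZ}, and to C.~Even-Zohar~\cite{Eve}, who expresses size through subword counts in a binary word.

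\subsection{Simply-Laced Generalizations}

In~\cite{TW}, these formulas become the type $A$ cases of three theorems on root systems. Let $\Phi\subset V$ be an irreducible simply-laced root system of rank $n$, with roots of squared length $2$. Write $h$ for its Coxeter number, $\rho$ for the half-sum of its positive roots, $Q$ for its root (equivalently, coroot) lattice, and $\wa=W\ltimes Q$ for its affine Weyl group. Given a positive integer $b=kh+r$ coprime to $h$, with $0<r<h$, the \emph{Sommers region} $\Som(b)\subset V$ is cut out by
\[\ip{\alpha}{x}\geq -k \text{ for roots of height } r,\qquad \ip{\alpha}{x}\leq k+1 \text{ for roots of height } h-r.\]
Set
\[\core(\wa,b):=\Som(b)\cap Q,\qquad \size(x):=\frac h2\|x\|^2-\ip{\rho}{x},\]
and give $\core(\wa,b)$ the uniform distribution. In type $A_{a-1}$, where $n=a-1$ and $h=a$, the abacus identifies these points and their sizes with the $(a,b)$-cores and theirs~\cite{GKS,Joh}.

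Our purpose is to give simpler proofs of the following results, which are Theorems~1.9--1.11 of~\cite{TW}.

\begin{theorem}[Maximum $\size$; M.~Thiel and N.~Williams]\label{thm:max}
If $\gcd(h,b)=1$, then exactly one point of $\core(\wa,b)$ has the largest $\size$, and
\[\max(\size)=\frac{n(b^2-1)(h+1)}{24}.\]
\end{theorem}

\begin{theorem}[Expected $\size$; M.~Thiel and N.~Williams]\label{thm:mean}
If $\gcd(h,b)=1$, then on $\core(\wa,b)$
\[\E(\size)=\frac{n(b-1)(h+b+1)}{24}.\]
\end{theorem}

\begin{theorem}[Variance of $\size$; M.~Thiel and N.~Williams]\label{thm:var}
If $\gcd(h,b)=1$, then on $\core(\wa,b)$
\[\mathbb{V}(\size)=\frac{nhb(b-1)(h+b)(h+b+1)}{1440}.\]
\end{theorem}

The original proof of Theorem~\ref{thm:max} compares the vertices of an alcove in each type. For the other two theorems, weighted Ehrhart quasipolynomials are computed separately in each type. This is done by listing the points of small dilations in types $A$ and $D$, with \textsf{Mathematica} for the variance in type $D$, and with \textsf{Normaliz} in types $E_6$, $E_7$ and $E_8$. The authors ask for uniform proofs. Together with E.~Stucky, they later extended the mean to all types by the same Ehrhart-theoretic strategy~\cite{STW}. The methods of~\cite{Wan,EZ,Eve} concern partitions, and we know of no earlier computer-free proof of Theorem~\ref{thm:var}.

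\subsection{Proof Strategy and Summary}

A rigid motion takes $\Som(b)$ to the dilated alcove $b\ac$. There $\size$ becomes a constant minus half of
\[G_b(y)=\sum_{\alpha\in\Phi^+}\ip{\alpha}{y}\bigl(b-\ip{\alpha}{y}\bigr).\]
The points of $b\ac\cap Q$ represent the $W$-orbits on $Q/bQ$, so Burnside's lemma replaces a sum over them by sums over the fixed points of the elements $w\in W$. On each set of fixed points, every root is either zero or uniformly distributed modulo $b$.
\begin{itemize}
\item The maximum comes from the nonnegativity of each term of $G_b$.
\item The mean comes from pairing $w$ with $s_\alpha w$ in the term indexed by $\alpha$.
\item For the variance, we show that the mean of $G_b^2$ over the fixed points of $w$ is an even polynomial in $b$. The theorem is then a polynomial identity, which we prove by counting zeros.
\end{itemize}
The classification of root systems enters only through two numerical facts, (C1) and (C2) below. The first is also used in~\cite{TW}, and the second is needed only for the variance.

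Several ingredients are borrowed. The rigid motion is due to E.~Sommers~\cite{Som}, and we reprove its existence along the lines of~\cite{TW}. M.~Haiman used Burnside's lemma to count $b\ac\cap Q$~\cite{Hai}. The passage from a squared norm to $G_b$ is a form of V.~Kac's ``very strange formula''~\cite[Chapter~12]{Kac}, and in type $A$ the function $G_b$ corresponds to the subword count of~\cite{Eve}. Counting zeros with the help of reciprocity is P.~Johnson's idea~\cite{Joh}. What we add is the root-by-root evaluation of the Burnside sum, which replaces all of the computations in individual types.

Section~\ref{sec:weyl} lists the classical facts that we use. Section~\ref{sec:size} introduces $G_b$ and proves Theorem~\ref{thm:max}. Section~\ref{sec:torus} sets up the Burnside sum, and Section~\ref{sec:calc} evaluates it to prove Theorems~\ref{thm:mean} and~\ref{thm:var}. Section~\ref{sec:open} poses two questions.

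\section{Affine Weyl Groups}\label{sec:weyl}

Standard references for this section are~\cite{Bou,Hum}.

\subsection{Root Systems}

Let $\Lambda\supseteq Q$ be the weight lattice, which is dual to $Q$, and let $f:=[\Lambda:Q]$. The group $W$ acts trivially on $\Lambda/Q$. There are $N:=nh/2$ positive roots, and the exponents $e_1,\dots,e_n$ of $W$ sum to $N$. The height $\hgt(\alpha)=\ip{\alpha}{\rho}$ of a root satisfies $0<|\hgt(\alpha)|<h$. We have
\begin{equation}\label{eq:frame}
\sum_{\alpha\in\Phi^+}\ip{\alpha}{y}^2=h\|y\|^2,
\end{equation}
since the left side is an invariant quadratic form of trace $2N$ on an irreducible representation.

Let $\alpha_1,\dots,\alpha_n$ be the simple roots, let $-\alpha_0=\sum_{i=1}^n c_i\alpha_i$ be the highest root, and put $c_0:=1$, so that $\sum_{i=0}^n c_i=h$. Call a positive integer \emph{good} if it is coprime to every $c_i$. The table
\[\begin{array}{l|ccccc}
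 & A_n & D_n & E_6 & E_7 & E_8\\ \hline
h & n+1 & 2n-2 & 12 & 18 & 30\\
f & n+1 & 4 & 3 & 2 & 1\\
\text{primes dividing some } c_i & \text{none} & 2 & 2,3 & 2,3 & 2,3,5\\
\text{number of good integers below } h & n & n-1 & 4 & 6 & 8
\end{array}\]
shows the following.
\begin{itemize}
\item[(C1)] Each prime dividing $f$ or some $c_i$ divides $h$.
\item[(C2)] At least $n-2$ good integers are smaller than $h$.
\end{itemize}
By (C1), if $b$ is good then so is $b+h$. Also by (C1), if $\gcd(h,b)=1$, then $b$ is good and acts invertibly on $\Lambda/Q$, so that
\begin{equation}\label{eq:split}
Q+b\Lambda=\Lambda,\qquad Q\cap b\Lambda=bQ.
\end{equation}

\subsection{Weyl Groups and Alcoves}

For $w\in W$, let $V^w$ be the fixed space of $w$ and let $d(w):=\dim V^w$. Then $\det w=(-1)^{n-d(w)}$. The roots orthogonal to $V^w$ span $(V^w)^\perp$, because $w$ is a product of reflections that fix $V^w$ pointwise~\cite[\S1.12]{Hum}. We call $w$ \emph{elliptic} if $d(w)=0$, and we put
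\[\chi(t):=\sum_{w\in W}t^{d(w)}.\]

The \emph{level $b$ coordinates} of $y\in V$ are $y_0:=b+\ip{\alpha_0}{y}$ and $y_i:=\ip{\alpha_i}{y}$ for $i\geq1$. They identify $\Lambda$ with the integer solutions of $\sum_{i=0}^n c_iy_i=b$. The dilated alcove $b\ac$ is the set where all $y_i\geq0$, and its interior $b\ac^\circ$ is the set where all $y_i>0$. Every orbit of $W\ltimes bQ$ meets $b\ac$ exactly once, and the stabilizer of $y\in b\ac$ is generated by the reflections in the walls containing $y$~\cite[\S4.8]{Hum}. Since $\rho$ has level $h$ coordinates $(1,\dots,1)$,
\begin{equation}\label{eq:interior}
p\ac^\circ\cap\Lambda=\begin{cases}\emptyset&\text{if }0<p<h,\\ \{\rho\}&\text{if }p=h,\\ \rho+(b\ac\cap\Lambda)&\text{if }p=b+h>h.\end{cases}
\end{equation}

\subsection{Two Identities}

We use the ``strange formula'' of H.~Freudenthal and H.~de Vries~\cite{FdV},
\begin{equation}\label{eq:strange}
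\frac{\|\rho\|^2}{2h}=\frac{n(h+1)}{24},
\end{equation}
and L.~Solomon's formula~\cite{Sol},
\begin{equation}\label{eq:solomon}
\frac1{|W|}\sum_{w\in W}\frac{\det(1-zw)}{\det(1-qw)}=\prod_{i=1}^n\frac{1-zq^{e_i}}{1-q^{e_i+1}}.
\end{equation}

\section{The Statistic $\size$}\label{sec:size}

\subsection{$\size$ as a Sum over Roots}

Let $\phi$ be the even function of period $1$ that equals $t(1-t)$ on $[0,1]$. For a positive integer $b$, define
\[G_b(y):=b^2\sum_{\alpha\in\Phi^+}\phi\bigl(\ip{\alpha}{y}/b\bigr).\]
This function is invariant under $W\ltimes b\Lambda$. For $y\in b\ac$ and $\alpha\in\Phi^+$ we have $0\leq\ip{\alpha}{y}\leq b$, so~\eqref{eq:frame} gives
\begin{equation}\label{eq:G}
G_b(y)=\sum_{\alpha\in\Phi^+}\ip{\alpha}{y}\bigl(b-\ip{\alpha}{y}\bigr)=2b\ip{\rho}{y}-h\|y\|^2\qquad(y\in b\ac).
\end{equation}

\begin{proposition}\label{prop:size}
If $\gcd(h,b)=1$, there is a bijection $x\mapsto y$ from $\core(\wa,b)$ to $b\ac\cap Q$ such that
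\[\size(x)=\frac{n(b^2-1)(h+1)}{24}-\frac12G_b(y).\]
\end{proposition}

\begin{proof}
The inequalities defining the two regions can be rewritten as
\begin{align*}
\Som(b)&=\{x:\ip{\alpha}{x-\rho/h}\geq-b/h\text{ whenever }\hgt(\alpha)\equiv b \bmod h\},\\
b\ac&=\{y:\ip{\alpha}{y-b\rho/h}\geq-b/h\text{ whenever }\hgt(\alpha)\equiv 1 \bmod h\}.
\end{align*}
No root takes an integer value on $b\rho/h$. The $\wa$-orbit of this point therefore meets $\ac^\circ\cap\frac1h\Lambda$, which is $\{\rho/h\}$ by~\eqref{eq:interior}. So $b\rho=u\rho+h\mu$ for some $u\in W$ and $\mu\in Q$. Pairing with $u\alpha$ gives $b\,\hgt(u\alpha)\equiv\hgt(\alpha) \bmod h$, so $u$ maps the roots of height $\equiv b$ onto those of height $\equiv1$. Put $y:=ux+\mu$. Then $y-b\rho/h=u(x-\rho/h)$, so $x\mapsto y$ carries $\Som(b)\cap Q$ onto $b\ac\cap Q$. Finally,
\[\size(x)=\frac h2\Bigl\|y-\frac{b\rho}{h}\Bigr\|^2-\frac{\|\rho\|^2}{2h}=(b^2-1)\frac{\|\rho\|^2}{2h}-\frac12G_b(y)\]
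by~\eqref{eq:G}, and we apply~\eqref{eq:strange}.
\end{proof}

\begin{example}
In type $A_2$, the points of $4\ac\cap Q$ have $(y_1,y_2)=(0,0)$, $(3,0)$, $(0,3)$, $(2,2)$, $(1,1)$. The values of $G_4$ are $0,6,6,8,10$. Those of $5-G_4/2$ are $5,2,2,1,0$, the sizes of the five $(3,4)$-cores.
\end{example}

\subsection{Theorem~\ref{thm:max}: Maximum $\size$}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
We have $G_b(y)\geq0$, with equality exactly when $y\in b\Lambda$. By~\eqref{eq:split}, the points of $b\ac\cap Q$ that lie in $b\Lambda$ are those of $b\ac\cap bQ=\{0\}$. Now apply Proposition~\ref{prop:size}.
\end{proof}

\section{The Finite Torus}\label{sec:torus}

Throughout this section $b$ is good. For $w\in W$, put $\Lambda^w:=\Lambda\cap V^w$ and $T_w:=\Lambda^w/b\Lambda^w$. This is a subgroup of $\Lambda/b\Lambda$ of order $b^{d(w)}$. We write $\E_w$ for the average over $T_w$.

\subsection{Fixed Points}

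\begin{lemma}\label{lem:lift}
For each $y\in\Lambda$ there is a point $y'\in y+b\Lambda$ that is fixed by every $w\in W$ with $wy\equiv y \bmod bQ$.
\end{lemma}

\begin{proof}
After applying an element of $W\ltimes bQ$, we may assume that $y\in b\ac$. Let $I:=\{0\le i\le n:y_i\neq0\}$. The elements $w$ in question are the linear parts of the stabilizer of $y$, so they form the group generated by the $s_{\alpha_i}$ with $i\notin I$. The greatest common divisor of the $c_i$ with $i\in I$ divides $\sum c_iy_i=b$, and so it is $1$. Hence there is a $\lambda\in\Lambda$ whose level $1$ coordinates vanish outside $I$. Then $y':=y-b\lambda$ satisfies $\ip{\alpha_i}{y'}=y_i-b\lambda_i=0$ for $i\notin I$.
\end{proof}

\begin{lemma}\label{lem:indep}
Suppose that the roots $\beta_1,\dots,\beta_r$ restrict to linearly independent forms on $V^w$. Then the homomorphism $T_w\to(\Z/b\Z)^r$ given by $y\mapsto(\ip{\beta_i}{y})_i$ is onto.
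\end{lemma}

\begin{proof}
If $y\in\Lambda^w$ represents an element of the kernel, then $w$ and all the $s_{\beta_i}$ fix $y$ modulo $bQ$. By Lemma~\ref{lem:lift}, $y$ is congruent modulo $b\Lambda$ to a point of $\Lambda^w$ orthogonal to all the $\beta_i$. Such points form a lattice of rank $d(w)-r$, so the kernel has at most $b^{d(w)-r}$ elements.
\end{proof}

\subsection{Burnside's Lemma}

\begin{proposition}\label{prop:burnside}
Let $H:\Lambda\to\R$ be invariant under $W\ltimes b\Lambda$. Then
\begin{align*}
\sum_{y\in b\ac\cap\Lambda}H(y)&=\frac{f}{|W|}\sum_{w\in W}b^{d(w)}\,\E_w(H),\\
\sum_{y\in b\ac^\circ\cap\Lambda}H(y)&=\frac{(-1)^nf}{|W|}\sum_{w\in W}(-b)^{d(w)}\,\E_w(H).
\end{align*}
If $\gcd(h,b)=1$, then the mean of $H$ on $b\ac\cap Q$ is $\chi(b)^{-1}\sum_w b^{d(w)}\,\E_w(H)$.
\end{proposition}

\begin{proof}
The set $b\ac\cap\Lambda$ represents the $W$-orbits on $\Lambda/bQ$. Since $W$ acts trivially on $b\Lambda/bQ$, Lemma~\ref{lem:lift} shows that the fixed set of $w$ is $(\Lambda^w+b\Lambda)/bQ$. This set maps $f$-to-one onto $T_w$.

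Sum $H(y)$ over the pairs $(w,y)\in W\times\Lambda/bQ$ with $wy=y$. The orbit of $y$ contributes $|W|H(y)$, which gives the first formula. Now sum $\det(w)H(y)$ instead. An interior point of $b\ac$ has trivial stabilizer, so its orbit contributes as before. The stabilizer of a boundary point contains a reflection, so its orbit contributes $0$. This gives the second formula.

If $\gcd(h,b)=1$, then $\Lambda/bQ=Q/bQ\oplus b\Lambda/bQ$ by~\eqref{eq:split}. Translation by the second summand commutes with $W$ and preserves $H$. So $H$ has the same mean on $b\ac\cap Q$ as on $b\ac\cap\Lambda$, and the latter mean is given by the first formula for $H$ and for $1$.
\end{proof}

\section{Calculations}\label{sec:calc}

\subsection{Theorem~\ref{thm:mean}: Expected $\size$}

For a root $\alpha$, let $W_\alpha$ be the set of $w\in W$ such that $\alpha$ is not orthogonal to $V^w$.

\begin{lemma}\label{lem:pair}
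The map $w\mapsto s_\alpha w$ is a bijection from $W_\alpha$ to $W\setminus W_\alpha$, and it lowers $d(w)$ by one.
\end{lemma}

\begin{proof}
For any $w\in W$, the spaces $V^w$ and $V^{s_\alpha w}$ meet $\alpha^\perp$ in the same subspace $X$. Their dimensions differ, since $\det(s_\alpha w)=-\det w$. So one of them is $X$, while the other has dimension $\dim X+1$ and is not contained in $\alpha^\perp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
On $T_w$, the residue of $\ip{\alpha}{y}$ modulo $b$ is uniformly distributed if $w\in W_\alpha$ (Lemma~\ref{lem:indep}), and is zero otherwise. The mean of $k(b-k)$ over $0\leq k<b$ is $(b^2-1)/6$. Thus, for every good $b$,
\begin{equation}\label{eq:first}
\E_w(G_b)=N_w\,\frac{b^2-1}{6},\qquad\text{where } N_w:=|\{\alpha\in\Phi^+:w\in W_\alpha\}|.
\end{equation}
By Lemma~\ref{lem:pair}, $\sum_{w\in W_\alpha}b^{d(w)}=\frac{b}{b+1}\chi(b)$ for each $\alpha$. By Proposition~\ref{prop:burnside}, the mean of $G_b$ on $b\ac\cap Q$ is therefore $m(b)$, where
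\[m(t):=\frac{Nt(t-1)}{6}.\]
Proposition~\ref{prop:size} now gives
\[\E(\size)=\frac{n(b^2-1)(h+1)}{24}-\frac{nhb(b-1)}{24}=\frac{n(b-1)(h+b+1)}{24}.\qedhere\]
\end{proof}

\subsection{Second Moments on Fixed Points}

Two roots may have proportional restrictions to $V^w$. Their joint contribution to $\E_w(G_b^2)$ is then a generalized Dedekind sum, which need not be a polynomial in $b$. We show that the total over all pairs is one.

\begin{proposition}\label{prop:second}
For each $w\in W$ there is an even polynomial $P_w$ of degree at most $4$ such that $\E_w(G_b^2)=P_w(b)$ for all good $b$. If $V^w$ is a line $\R v$, then
\begin{equation}\label{eq:const}
P_w(0)=-\frac{h}{30}\sum_{\alpha\in\Phi^+:\,w\in W_\alpha}\frac{\|v\|^2}{\ip{\alpha}{v}^2}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Reduction to one variable.}
Sort the positive roots that are not orthogonal to $V^w$ into classes, by proportionality of their restrictions to $V^w$. For each class $K$ there are a surjective homomorphism $\ell_K:\Lambda^w\to\Z$ and nonzero integers $j_\alpha$ with $\ip{\alpha}{y}=j_\alpha\ell_K(y)$ for $\alpha\in K$. On $\Lambda^w$ we then have
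\[G_b(y)=\sum_Kb^2F_K\bigl(\ell_K(y)/b\bigr),\qquad F_K(t):=\sum_{\alpha\in K}\phi(j_\alpha t).\]
Lemma~\ref{lem:indep} with $r=1$ shows that each $j_\alpha$ is coprime to $b$. With $r=2$, it shows that the residues of the $\ell_K(y)$ modulo $b$ are pairwise independent. So each ordered pair of distinct classes $K,K'$ contributes $|K||K'|(b^2-1)^2/36$ to $\E_w(G_b^2)$. It remains to evaluate the diagonal term $b^3\sum_{k=0}^{b-1}F(k/b)^2$, where $F=F_K$ for a single class $K$.

\smallskip
\emph{The corners of $F$ are symmetric.}
Call $\tau\in\R/\Z$ a \emph{corner} if $j_\gamma\tau=0$ for some $\gamma\in K$. Set
\[M:=\sum_{\alpha\in K}j_\alpha^2,\qquad a_\tau:=\sum_{\alpha\in K:\,j_\alpha\tau=0}|j_\alpha|.\]
We claim that for each corner $\tau$ and all small $\epsilon$,
\begin{equation}\label{eq:corner}
F(\tau+\epsilon)=F(\tau)+a_\tau|\epsilon|-M\epsilon^2.
\end{equation}
Let $\psi$ be the odd function on $\R/\Z$ that equals $\phi'$ away from $0$, with $\psi(0)=0$. Expanding $F$ term by term gives~\eqref{eq:corner} with the additional term $\epsilon\sum_{\alpha\in K}j_\alpha\psi(j_\alpha\tau)$, which we must show to vanish.

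Choose $v\in\Lambda^w$ with $\ell_K(v)=1$, so that $j_\alpha=\ip{\alpha}{v}$. Choose $\gamma\in K$ with $j_\gamma\tau=0$, and let $U:=(V^w)^\perp+\R\gamma$. The roots in $U$ are those in $\pm K$ and those orthogonal to $V^w$. Consider the vector
\[\xi:=\sum_{\alpha\in\Phi\cap U}\psi(\ip{\alpha}{v}\tau)\,\alpha\ \in U.\]
If $\beta\in\Phi\cap U$ and $\ip{\beta}{v}\tau=0$, then $s_\beta$ permutes $\Phi\cap U$ and preserves the coefficients in this sum, so $\xi\perp\beta$. These roots $\beta$ include $\gamma$ and all roots orthogonal to $V^w$, so they span $U$. Hence $\xi=0$, and $2\sum_{\alpha\in K}j_\alpha\psi(j_\alpha\tau)=\ip{\xi}{v}=0$. This proves~\eqref{eq:corner}.

Between corners $F''=-2M$, so $(F')^2+4MF$ is constant there. By~\eqref{eq:corner}, it has the same limit $a_\tau^2+4MF(\tau)$ on both sides of a corner. This number is therefore the same at all corners. Since $a_\tau$ depends only on the order of $\tau$ in $\R/\Z$, so does $F(\tau)$.

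\smallskip
\emph{Summation.}
The Bernoulli functions $\BB_2$ and $\BB_4$ have period $1$, and for $|t|\leq1$ they are
\[\BB_2(t)=t^2-|t|+\tfrac16,\qquad \BB_4(t)=t^4-2|t|^3+t^2-\tfrac1{30}.\]
For every positive integer $p$, they satisfy Raabe's multiplication formula
\begin{equation}\label{eq:raabe}
\sum_{k=0}^{p-1}\BB_i(t+k/p)=p^{1-i}\,\BB_i(pt).
\end{equation}
By~\eqref{eq:corner}, $F(\tau+\epsilon)^2$ is a polynomial in $\epsilon$ plus $2a_\tau F(\tau)|\epsilon|-2a_\tau M|\epsilon|^3$. Summing over the corners, we see that
\[F(t)^2+\sum_\tau a_\tau\bigl(2F(\tau)\BB_2(t-\tau)-M\BB_4(t-\tau)\bigr)\]
agrees with a polynomial near every point of $\R$. It is thus a single polynomial, and being periodic it is a constant $\kappa$. Now~\eqref{eq:raabe} yields
\[b^3\sum_{k=0}^{b-1}F(k/b)^2=\kappa b^4-2b^2\sum_\tau a_\tau F(\tau)\BB_2(b\tau)+M\sum_\tau a_\tau\BB_4(b\tau).\]
As $b$ is coprime to every $j_\alpha$, the map $\tau\mapsto b\tau$ permutes the corners of each order. We may therefore replace $b\tau$ by $\tau$ on the right, and the result is an even polynomial in $b$ of degree at most $4$. By~\eqref{eq:raabe} again, its constant term is
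\[M\sum_{\alpha\in K}|j_\alpha|\sum_{\tau:\,j_\alpha\tau=0}\BB_4(\tau)=-\frac{M}{30}\sum_{\alpha\in K}\frac1{j_\alpha^2}.\]
If $V^w$ is a line, there is only one class and $M=h\|v\|^2$ by~\eqref{eq:frame}. This gives~\eqref{eq:const}, which is unaffected by rescaling $v$.
\end{proof}

\subsection{Elliptic Elements}

The constant terms~\eqref{eq:const} can be summed using the same pairing that gave the mean.

\begin{lemma}\label{lem:elliptic}
$\displaystyle\sum_{w:\,d(w)=1}P_w(0)=-\frac{nh^2(h+1)}{360}\,\chi(0)$.
\end{lemma}

\begin{proof}
Fix $\alpha\in\Phi^+$. By Lemma~\ref{lem:pair}, the map $w\mapsto u:=s_\alpha w$ matches the $w\in W_\alpha$ having $d(w)=1$ with the $\chi(0)$ elliptic elements. If $V^w=\R v$, then $(1-u)v=\ip{\alpha}{v}\alpha$, so $v/\ip{\alpha}{v}=(1-u)^{-1}\alpha$. By~\eqref{eq:const} and~\eqref{eq:frame},
\[\sum_{w:\,d(w)=1}P_w(0)=-\frac h{30}\sum_{u\text{ elliptic}}\ \sum_{\alpha\in\Phi^+}\|(1-u)^{-1}\alpha\|^2=-\frac{h^2}{30}\sum_{u\text{ elliptic}}\ \sum_\zeta\frac1{|1-\zeta|^2},\]
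where $\zeta$ runs over the $n$ eigenvalues of $u$.

In~\eqref{eq:solomon}, put $z=1$ and $q=e^\epsilon$, and multiply by $q^{n/2}$. Only the elliptic elements contribute. Since $|1-q\zeta|^2/q=|1-\zeta|^2+4\sinh^2(\epsilon/2)$, we obtain
\[\frac1{|W|}\sum_{u\text{ elliptic}}\ \prod_\zeta\Bigl(1+\frac{4\sinh^2(\epsilon/2)}{|1-\zeta|^2}\Bigr)^{-1/2}=\prod_{i=1}^n\frac{\sinh(e_i\epsilon/2)}{\sinh((e_i+1)\epsilon/2)}.\]
On each side, divide the coefficient of $\epsilon^2$ by the constant term. This shows that the mean of $\frac12\sum_\zeta|1-\zeta|^{-2}$ over the elliptic elements is $\frac1{24}\sum_i(2e_i+1)=\frac{n(h+1)}{24}$, and the lemma follows.
\end{proof}

\subsection{Theorem~\ref{thm:var}: Variance of $\size$}

\begin{proof}[Proof of Theorem~\ref{thm:var}]
Define the polynomials
\[R_w(t):=P_w(t)-2m(t)\,N_w\frac{t^2-1}{6}+m(t)^2,\qquad Z(t):=\sum_{w\in W}t^{d(w)}R_w(t).\]
Because $P_w(t)$ and $t^2-1$ are even, \eqref{eq:first} and Proposition~\ref{prop:second} give
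\[R_w(\pm p)=\E_w\bigl((G_p-m(\pm p))^2\bigr)\]
for every good $p$. Hence Proposition~\ref{prop:burnside} gives
\begin{align}
\frac f{|W|}\,Z(p)&=\sum_{y\in p\ac\cap\Lambda}\bigl(G_p(y)-m(p)\bigr)^2,\label{eq:plus}\\
\frac{(-1)^nf}{|W|}\,Z(-p)&=\sum_{y\in p\ac^\circ\cap\Lambda}\bigl(G_p(y)-m(-p)\bigr)^2.\label{eq:minus}
\end{align}
The same two formulas hold with $Z$ replaced by $\chi$ and each summand replaced by $1$. When $\gcd(h,b)=1$, Propositions~\ref{prop:size} and~\ref{prop:burnside} show that $\mathbb{V}(\size)=Z(b)/(4\chi(b))$. So we must prove that
\[D(t):=Z(t)-\frac{nh}{360}\,t(t-1)(t+h)(t+h+1)\,\chi(t)\]
is the zero polynomial.

\smallskip
\emph{Degree.} We have $\deg Z\leq n+4$, and only $w=1$ contributes to $t^{n+4}$. For $w=1$, the $N$ terms of $G_b$ are pairwise independent by Lemma~\ref{lem:indep}. The mean of $k^2(b-k)^2$ over $0\le k<b$ is $(b^4-1)/30$. The coefficient of $t^4$ in $R_1$ is therefore
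\[\frac N{30}+\frac{N(N-1)}{36}-\frac{N^2}{36}=\frac{N}{180}=\frac{nh}{360}.\]
As $\chi$ is monic of degree $n$, it follows that $\deg D\leq n+3$.

\smallskip
\emph{Symmetry.} Let $b$ be good and $y\in b\ac$. By~\eqref{eq:G} and~\eqref{eq:strange},
\[G_{b+h}(y+\rho)-G_b(y)=(2b+h)\|\rho\|^2=m(-b-h)-m(b).\]
So by~\eqref{eq:interior}, the sum~\eqref{eq:plus} for $p=b$ agrees term by term with the sum~\eqref{eq:minus} for $p=b+h$. There are infinitely many good $b$, so $Z(t)=(-1)^nZ(-h-t)$. The same holds for $\chi$, and therefore for $D$.

\smallskip
\emph{Zeros.}
\begin{itemize}
\item If $p<h$ is good, then $p\ac^\circ\cap\Lambda$ is empty, so $Z(-p)=\chi(-p)=0$. By (C2), $D$ has at least $n-2$ zeros strictly between $-h$ and $0$.
\item Since $G_1$ vanishes on $\Lambda$ and $m(1)=0$, we have $D(1)=Z(1)=0$. By symmetry, $D(-h-1)=0$.
\item If $w$ is elliptic, then $R_w(t)=m(t)^2$ is divisible by $t^2$. Hence $Z(0)=0$ and $Z'(0)=\sum_{d(w)=1}P_w(0)$. Lemma~\ref{lem:elliptic} now gives $D(0)=D'(0)=0$. By symmetry, $D(-h)=D'(-h)=0$.
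\end{itemize}
Counted with multiplicity, these are at least $(n-2)+2+4=n+4$ zeros. Hence $D=0$.
\end{proof}

\begin{remark}
The symmetry of $D$ forces $\deg D\leq n+2$. Simple zeros at $0$ and $-h$ would thus suffice in every type except $E_6$. Lemma~\ref{lem:elliptic} is what lets us treat $E_6$ along with the rest.
\end{remark}

\section{Open Problems}\label{sec:open}

The proof shows that $\chi$ divides $Z$, but only after the zeros have been counted.

\begin{openproblem}
Prove directly that $\chi$ divides $Z$, and so remove the appeal to (C2).
\end{openproblem}

We have not treated the third moment, which is computed in type $A$ in~\cite{TW}. It involves triples of roots whose restrictions to $V^w$ span a plane, so the reduction to one variable no longer applies.

\begin{openproblem}
For which $k$ is $\E_w(G_b^k)$ given, for every $w$, by a single polynomial on the good integers $b$?
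\end{openproblem}

\end{document}
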